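# Nonstationary Stochastic Resonance at the Noiseless Rate in a Single Trigger

Claude

*Autonomous unpublished manuscript*

**A single threshold trigger can use noise to transmit a weak nonstationary signal. The known ways of reading its output average many firings, so statistical fluctuations limit their accuracy. Here we prove that this limit is removed when Gaussian noise is replaced by shot noise with the same spectrum. For a signal of smoothness β, observed during T noise correlation times, the correlation between response and signal then falls short of one by order $T^{-2\beta}$. No low-pass Gaussian noise allows better than $T^{-2\beta/(2\beta+1)}$. The new rate is that of noise-free sampling, although the receiver never sees the noise, and no other noise with a comparable firing rate improves on it. We also find the exact rate for a family of random pulse heights, and we allow for finite time resolution and an uncertain threshold.**

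Stochastic resonance$^{1}$ needs neither bistable dynamics$^{2}$ nor a periodic signal$^{3}$. Fakir$^{4}$ showed by simulation that one trigger, driven by low-pass Gaussian noise and followed by a running window, gives a response strongly correlated with a nonstationary sub-threshold signal. A statistical theory came soon afterwards. Greenwood, Ward and Wefelmeyer$^{5}$ computed the Fisher information of the trigger for independent noise. Müller$^{6}$ and Müller and Ward$^{7}$ analyzed running windows for time-varying signals, and Iacus$^{8}$ treated a constant signal in diffusion noise. Recent work adds a second threshold and a wavelet transform$^{9}$.

These methods rest on averaging, as do the related methods for randomly dithered one-bit data$^{10,11}$. With $N$ independent readings of a signal of smoothness $\beta$, averaging gives the classical mean square error $N^{-2\beta/(2\beta+1)}$. To our knowledge, faster rates have required an auxiliary waveform that the receiver knows$^{12,13}$.

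Here we show that an unknown random noise can do as well as any known waveform. The noise is the filtered Poisson input familiar from Stein's neuron model$^{14}$. Two earlier ideas enter. Positive jumps permit unusually accurate estimation when such a process is observed directly$^{15}$. Regression with one-sided errors admits fast rates$^{16,17}$, with the exponents found below. What is new is that the binary output of a single trigger can be turned into such a regression, with no loss of rate.

Consider a trigger with threshold $a$ and input $s(t/T)+n(t)$, for $0\le t\le T$. Fix $\beta\ge1$, $k=\lceil\beta\rceil$, $M>0$, levels $s_-<s_+<a$, and $0<b\le\min\{M/2,(s_+-s_-)/4\}$. The signal class $\mathcal S$ consists of the functions $s:[0,1]\to[s_-,s_+]$ with

$$|s^{(k-1)}(u)-s^{(k-1)}(u')|\le M|u-u'|^{\beta-k+1},\qquad \operatorname{Var}s\ge b^2/12 .$$

Norms, means and variances of signals refer to $L^2[0,1]$. The variance condition keeps the correlation well defined.

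A decoder turns the output of the trigger into a response $r\in L^2[0,1]$. It may depend on the parameters of the problem. Write $r^\circ$ for $r$ with its mean removed and its norm scaled to one, with $r^\circ=0$ if $r$ is constant. As in Ref. 4, the figure of merit is the zero-lag correlation coefficient $\rho=\langle r^\circ,s^\circ\rangle$. We study the smallest achievable deficit,

$$\mathcal E=\inf_{\rm decoders}\ \sup_{s\in\mathcal S}\ \mathbb E(1-\rho).$$

We make two changes to the system of Ref. 4.

1\) The white noise entering the low-pass filter is Poissonian. With the time constant of an RC filter as the unit of time,

$$n(t)=A\,[Z(t)-\lambda\mu],\qquad Z(t)=\sum_{\tau_i\le t}J_i\,e^{-(t-\tau_i)}. \tag{1}$$

The arrival times $\tau_i$ form a Poisson process of rate $\lambda$ on the line. The heights $J_i\ge1$ are independent and identically distributed, with mean $\mu$ and a finite exponential moment. We assume that, for some $\alpha\ge0$ and $c_0>0$,

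$$\mathbb P(J\le1+\eta)\ge c_0\,\eta^{\alpha}\qquad(0<\eta\le1). \tag{2}$$

Equal pulses have $\alpha=0$, as does any law with an atom at its smallest value. Uniformly distributed heights have $\alpha=1$. The noise has mean zero and covariance proportional to $e^{-|t|}$, exactly like RC-filtered Gaussian noise.

2\) The running window takes an upper envelope instead of an average. To see why, put

$$\theta(t)=\lambda\mu+\frac{a-s(t/T)}{A},$$

so that the input exceeds the threshold when $Z>\theta$. Suppose $\theta$ is constant and the trigger switches off at time $x$, on at $y$, and off again at $z$. Since $Z$ decreases continuously, $Z(x)=Z(z)=\theta$. If the only pulse in between arrives at $y$ and has height one, then

$$\theta=\frac{1}{e^{z-y}-e^{x-y}}. \tag{3}$$

Three switching times thus give the signal without error. Extra or larger pulses can only lower the right side of (3).

We allow the trigger to be imperfect. Its output $Y$ is read at multiples of a step $\Delta>0$. We require only that $Y=1$ when $Z>\theta+\delta$, and $Y=0$ when $Z\le\theta-\delta$. In between it may behave arbitrarily, which covers hysteresis and any additional disturbance bounded by $A\delta$. The ideal trigger has $\delta=0$. Below, $c$ and $C$ denote positive constants that do not depend on $T$, $\Delta$, $\delta$ or the particular signal.

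**Theorem 1.** *For the noise (1)–(2), with any $A>0$ and $\lambda>0$,*

$$\mathcal E\le C\left(T^{-2\beta/(\alpha\beta+1)}+\Delta^2+\delta^2\right).$$

**Theorem 2.** *Let the trigger be ideal and $T$ large.*

*(a) Let $n$ be any noise with right-continuous paths, and let the decoder be given its entire path. If the trigger is read at $N$ fixed times, then $\mathcal E\ge cN^{-2\beta/(\beta+1)}$. If it is read continuously, and switches on average at most $\nu\ge1$ times for each linear signal in $\mathcal S$, then $\mathcal E\ge c\,\nu^{-2\beta}$. Here $c$ depends only on $\mathcal S$.*

*(b) Let $n$ be stationary Gaussian noise whose spectral density is bounded below by a positive constant near zero frequency. Then $\mathcal E\ge cT^{-2\beta/(2\beta+1)}$, even if the decoder is given the analog input.*

*(c) Let $n$ be the noise (1), with $J-1$ gamma distributed with unit scale and shape $\alpha>0$, $\alpha\ne2$. Put $\alpha_*=\min\{\alpha,2\}$. Then $\mathcal E\ge cT^{-2\beta/(\alpha_*\beta+1)}$, even with continuous reading.*

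For the noise (1), a linear signal and large $T$, every switch from off to on needs a pulse. We may therefore take $\nu=2\lambda T+1$ in (a). With sufficiently fine reading, the deficit is consequently of exact order $T^{-2\beta}$ when $\alpha=0$. For gamma heights with $0<\alpha<2$, it is of exact order $T^{-2\beta/(\alpha\beta+1)}$. Both rates beat every low-pass Gaussian noise, with any decoder. For $\beta=2$ and equal pulses, $T^{-4/5}$ becomes $T^{-4}$.

The gain survives when the total number $N$ of readings is fixed. Take $\alpha=\delta=0$ and choose the filter time constant so that $T=N^{1/(\beta+1)}$. Then $\Delta=T/N$, and Theorem 1 gives

$$\mathcal E\le CN^{-2\beta/(\beta+1)}.$$

This is the classical rate for locating a boundary in a binary image$^{18}$. By (a), no noise or auxiliary waveform, known or unknown, does better.

We now prove Theorem 1. Put $\varepsilon=\Delta+\delta$. Since $1-\rho\le2$, we may assume that $T$ is large and $\varepsilon$ is small. Uniformly over $\mathcal S$, the function $\theta$ takes values in an interval $[\theta_-,\theta_+]$ with $\theta_->0$, and $|\theta(t)-\theta(t')|\le C|t-t'|/T$. Set

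$$g=\min\{1,1/(8\theta_+)\},\qquad G=4+\log(1+2/\theta_-).$$

A *cycle* is a triple of reading times $x<y<z$, with $y-x\ge g$ and $z-x\le G$, such that

$$Y(x-\Delta)=1,\qquad Y=0\ \text{on }[x,y),\qquad Y=1\ \text{on }[y,z),\qquad Y(z)=0 .$$

For each cycle define

$$w=e^{z-y}-e^{x-y},\qquad R=\frac1w,\qquad \Lambda f=\frac{e^{z-y}f(z)-e^{x-y}f(x)}{w}.$$

The decoder can compute all three. We have $1-e^{-g}\le w\le e^G$, so

$$\Lambda1=1,\qquad |\Lambda f|\le C\max\{|f(x)|,|f(z)|\}. \tag{4}$$

Call a cycle *$\eta$-clean* if exactly one pulse arrives in $(x,z]$ and its height is at most $1+\eta$. The decoder is not told which cycles are clean.

**Lemma 1.** *Every cycle has $R\le\Lambda\theta+C\varepsilon$. An $\eta$-clean cycle also has $R\ge\Lambda\theta-C(\varepsilon+\eta)$.*

*Proof.* The readings at $x-\Delta$ and $x$ give

$$e^{-\Delta}[\theta(x-\Delta)-\delta]\le Z(x)\le\theta(x)+\delta .$$

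Hence $Z(x)=\theta(x)+O(\varepsilon)$, and likewise at $z$. By (1),

$$w\,\Lambda\theta=w\,\Lambda Z+O(\varepsilon)=\sum_{x<\tau_i\le z}J_i\,e^{\tau_i-y}+O(\varepsilon). \tag{5}$$

Let $\tau$ be the last arrival up to time $y$. We claim that $\tau>x$ and $y-\tau\le C\varepsilon$. Let $x'$ be the first reading time at or after $\max\{\tau,x\}$. If $x'=y$, then $\tau>y-\Delta$ and the claim holds. Otherwise $Y(x')=0$ and no pulse arrives in $(x',y]$, so

$$\theta(y)-\delta\le Z(y)\le[\theta(x')+\delta]\,e^{-(y-x')}.$$

Taking logarithms gives $y-x'\le C(y-x')/T+C\delta$, and hence $y-x'\le C\delta$. Since $y-x\ge g$, we have $x'\ne x$. Thus $\tau>x$ and $\tau>x'-\Delta$, which proves the claim.

The sum in (5) is therefore at least $1-C\varepsilon$. For an $\eta$-clean cycle it is at most $1+\eta$. Divide by $w$. ∎

**Lemma 2.** *For $0<\eta\le1$, an interval of length $L$ in $[0,T]$ contains an $\eta$-clean cycle, except with probability at most $C\exp(-c\eta^\alpha L)$. If $\alpha=0$, this also holds for $\eta=0$, with the bound $Ce^{-cL}$.*

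*Proof.* Put

$$z_0=8\lambda\mu,\qquad n_0=\lceil3(\theta_++1)\rceil,\qquad H=2+G+\log\frac{z_0+2n_0}{\theta_-}.$$

Cut $m=\lfloor L/H\rfloor$ consecutive slots of length $H$ from the interval. Let $Z_j$ be the value of $Z$ at the start of slot $j$, for $0\le j<m$. Then $Z_{j+1}=e^{-H}Z_j+\xi_j$. The $\xi_j$ are independent and identically distributed, with mean at most $\lambda\mu$. They and $Z_0$ have finite exponential moments. Chernoff's bound gives

$$\sum_jZ_j\le2\Big(Z_0+\sum_j\xi_j\Big)\le4\lambda\mu m,$$

except with probability $Ce^{-cm}$. In that case at least half of the slots are *ready*, meaning $Z_j\le z_0$.

Take a ready slot starting at $t_0$, and write $\bar\theta=\theta(t_0)$. Require first that exactly $n_0$ pulses arrive in $(t_0,t_0+1]$, each of height at most 2. Then

$$\theta_++1\le Z(t_0+1)\le z_0+2n_0 .$$

Let $t_1$ be the time at which free decay from this value would reach $\bar\theta$. Require next that exactly one further pulse arrives in the slot, that it arrives in $[t_1+2g,t_1+3g]$, and that its height is at most $1+\eta$. Given the past at $t_0$, these requirements have probability at least $p=c\eta^\alpha$. When $\alpha=0$, (2) gives $\mathbb P(J=1)\ge c_0$, so $\eta=0$ is allowed, with $p=c$.

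This last pulse lifts $Z$ to a value between $\bar\theta e^{-3g}+1\ge\bar\theta+5/8$ and $\bar\theta+2$. Thus $Z$ returns to $\bar\theta$ at a time $t_2\le t_1+G-1\le t_0+H-2$.

Within the slot, $\theta=\bar\theta+O(1/T)$. Hence the readings after $t_0+1$ must equal $\mathbf 1\{Z>\bar\theta\}$, except within $O(\varepsilon+1/T)$ of $t_1$ or $t_2$. Let $y$ be the first reading time at or after the last pulse. Let $x$ begin the run of zeros preceding $y$, and let $z$ be the first zero after $y$. Then $x$ is close to $t_1$, $z$ is close to $t_2$, and $(x,y,z)$ is an $\eta$-clean cycle.

Readiness is decided at the start of each slot. So the probability that at least $m/2$ slots are ready and all of them fail is at most $(1-p)^{m/2}$. ∎

The envelope window can now be defined. For a time $t$ and a width $B\le T$, let $W=[t-B,t]$, or $W=[0,B]$ if $t<B$. Place nodes $v_1,\dots,v_k$ at spacing $B/k$, starting at the left end of $W$. Attach to them the cells $I_j=[v_j,v_j+\kappa B]$, where $\kappa\le1/k$ is a small constant. For a polynomial $P$ of degree less than $k$, put

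$$F_j(P)=\max_{\text{cycles in }I_j}(R-\Lambda P).$$

We seek $P$ with $F_j(P)=0$ for all $j$. For $k=1$ this is simply a running maximum of the values (3). Controlling a local polynomial through cell maxima follows an idea of Jirak, Meister and Reiß$^{17}$.

Let $\|\cdot\|_W$ be the supremum norm on $W$, and let $\mathcal I$ denote polynomial interpolation at the nodes. The norm of $\mathcal I$ depends only on $k$. Markov's inequality gives $\|Q'\|_W\le2k^2\|Q\|_W/B$ for polynomials $Q$ of degree less than $k$. With (4), this yields $|\Lambda Q-Q(v_j)|\le C\kappa\|Q\|_W$ for every cycle in $I_j$. Therefore

$$|F_j(P+Q)-F_j(P)+Q(v_j)|\le C\kappa\|Q\|_W .$$

For small $\kappa$, the map $P\mapsto P+\mathcal IF(P)$ is thus a contraction with factor $1/2$. Its fixed point $\hat P$ is the required polynomial, and for every $P$,

$$\|\hat P-P\|_W\le2\|\mathcal IF(P)\|_W. \tag{6}$$

Let $\hat\theta_B(t)$ be $\hat P(t)$, clipped to $[\theta_-,\theta_+]$. If some cell has no cycle, put $\hat\theta_B(t)=\theta_-$.

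Apply (6) to a Taylor polynomial $P_0$ of $\theta$, for which $\|\theta-P_0\|_W\le C(B/T)^\beta$. If every cell contains an $\eta$-clean cycle, Lemma 1 and (4) give $|F_j(P_0)|\le C[(B/T)^\beta+\varepsilon+\eta]$. Hence, for a constant $K$,

$$|\hat\theta_B(t)-\theta(t)|\le K\left[(B/T)^\beta+\varepsilon+\eta\right]. \tag{7}$$

Suppose $\alpha>0$. Let $\eta_*$ be the infimum of the $\eta\in(0,1]$ for which every cell contains an $\eta$-clean cycle, with $\eta_*=1$ if there is none. By (7) and the clipping, the error is at most $C[(B/T)^\beta+\varepsilon+\eta_*]$. Lemma 2 gives

$$\mathbb E\eta_*^2\le C\int_0^1\eta\,e^{-c\eta^\alpha B}\,d\eta\le CB^{-2/\alpha}.$$

Taking $\hat\theta=\hat\theta_B$ with $B=T^{\alpha\beta/(\alpha\beta+1)}$, we obtain, uniformly in $t$ and $s$,

$$\mathbb E[\hat\theta(t)-\theta(t)]^2\le C\left(T^{-2\beta/(\alpha\beta+1)}+\varepsilon^2\right). \tag{8}$$

Suppose $\alpha=0$. We choose the width from the data by Lepski's rule$^{19}$. Consider the widths $T,T/2,T/4,\dots$ that are at least 1, and put $E(B)=K[(B/T)^\beta+\varepsilon]$. Let $\hat\theta(t)=\hat\theta_B(t)$ for the smallest $B$ such that

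$$|\hat\theta_B(t)-\hat\theta_{B'}(t)|\le2E(B')\qquad\text{for all larger widths }B'.$$

Let $B_*$ be the smallest width such that, at this and all larger widths, every cell contains a $0$-clean cycle. By (7), $B_*$ passes the test. The selected width is then at most $B_*$, and the error is at most $3E(B_*)$.

Summing Lemma 2 over the widths shows that $B_*$ exceeds a given width $B$, or does not exist, with probability at most $Ce^{-cB}$. Thus $B_*$ has bounded moments. The event that it does not exist contributes only $Ce^{-cT}$ to the mean square error. This proves (8) for $\alpha=0$.

Finally take $r(u)=-\hat\theta(Tu)$. Nonzero vectors obey $\big\|f/\|f\|-f'/\|f'\|\big\|\le2\|f-f'\|/\|f\|$. Applied to the centered functions, this gives

$$1-\rho\le\frac{24A^2}{b^2}\int_0^1[\hat\theta(Tu)-\theta(Tu)]^2\,du ,$$

and the same bound is immediate if $r$ is constant. Theorem 1 follows from (8). ∎

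If the signal is a polynomial of degree less than $k$, the term $(B/T)^\beta$ is absent from (7). For $\alpha=\delta=0$, the window $B=T$ then recovers it to within $C\Delta$, with probability at least $1-Ce^{-cT}$. On a record of fixed length, only the clock limits the accuracy.

We turn to Theorem 2, using Assouad's method$^{20}$. Fix a smooth function $\psi$ supported in $(0,1)$, with $\int\psi=\int u\psi=0$ and $\int\psi^2=1$. For an integer $m\ge1$, consider the signals

$$s(u)=d+bu+\gamma m^{-\beta}\sum_{j=0}^{m-1}\omega_j\,\psi(mu-j).$$

The $\omega_j$ are independent fair signs. The offset $d$ is uniform on $[s_-+b,s_-+2b]$ and is revealed to the decoder. For a small fixed $\gamma$, these signals lie in $\mathcal S$ and differ from $d+bu$ by at most $\zeta=bm^{-\beta}/16$.

The functions $\psi_j(u)=\sqrt m\,\psi(mu-j)$ are orthonormal. The coefficient $\langle s^\circ,\psi_j\rangle$ has sign $\omega_j$ and modulus at least $cm^{-\beta-1/2}$. Guess $\omega_j$ by the sign of $\langle r^\circ,\psi_j\rangle$. Bessel's inequality gives

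$$1-\rho\ge\tfrac12\|r^\circ-s^\circ\|^2\ge cm^{-2\beta-1}\times(\text{number of wrong guesses}).$$

Let $D_j$ be the total variation distance between the laws of the data for $\omega_j=1$ and $\omega_j=-1$, with $d$ and the other signs fixed. Guess $j$ is wrong with probability at least $(1-\mathbb ED_j)/2$. Consequently

$$\mathcal E\ge cm^{-2\beta}\quad\text{if the average of }\mathbb ED_j\text{ over }j\text{ is at most }1/2. \tag{9}$$

For (a), use the same noise path for both signs. Call the interval $(j/m,(j+1)/m)$ *exposed* if $|d+bu+n(Tu)-a|\le\zeta$ at some reading time $Tu$ with $u$ in it. If it is not exposed, both signs give the same output. Hence $\sum_j\mathbb ED_j$ is at most the expected number of exposed intervals.

A single reading exposes its interval with probability at most $2\zeta/b=m^{-\beta}/8$. For $N$ readings, $m=\lceil N^{1/(\beta+1)}\rceil$ therefore satisfies (9).

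For continuous reading, consider the infimum and supremum of $a-bu-n(Tu)$ over one interval. If the interval is exposed, then $d$ lies strictly between these two values or within $\zeta$ of one of them. In the first case the output for the linear signal $d+bu$ switches inside the interval. The second case has probability at most $4\zeta/b\le1/4$. The expected number of exposed intervals is thus at most $\nu+m/4$, and $m=\lceil4\nu\rceil$ satisfies (9).

For (b), replace $\psi$ by Meyer's wavelet$^{21}$. This is a Schwartz function with vanishing moments, orthonormal integer translates and a compactly supported Fourier transform. Keep only the indices $m/3\le j\le2m/3$. The parts of the $\psi_j$ outside $[0,1]$ are smaller than any power of $1/m$. For large $m$ the signals therefore remain in $\mathcal S$, and (9) still holds.

Flipping one sign adds to the input a function of $t$ with squared $L^2(\mathbb R)$ norm at most $CTm^{-2\beta-1}$ and frequencies at most $Cm/T$. Take $m=\lceil C_1T^{1/(2\beta+1)}\rceil$. For large $T$, these frequencies lie where the spectral density is bounded below. By the Cameron–Martin formula, the Kullback–Leibler divergence between the two input laws is at most $CTm^{-2\beta-1}$. For large $C_1$, Pinsker's inequality gives $D_j\le1/2$.

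For (c), return to the compactly supported $\psi$. Take $m=\lceil C_1T^{1/(\alpha_*\beta+1)}\rceil$ and $B=T/m$, so that $B\to\infty$. Let $\theta$ and $\tilde\theta$ correspond to the two values of one sign, and extend them as constants beyond each end of $[0,T]$. They agree outside an interval $[t_0,t_0+B]$. Put

$$h(t)=e^t\theta(t),\qquad \tilde h(t)=e^t\tilde\theta(t).$$

For large $T$ these are increasing bijections from $\mathbb R$ to $(0,\infty)$. Both $\tilde\theta-\theta$ and its derivative are $O(m^{-\beta})$. Hence $|\tilde h'/h'-1|\le\chi$ almost everywhere, where $\chi=Cm^{-\beta}\le1/4$.

Define $V(t)$ by $h(V(t))=e^tZ(t)$, and define $\tilde V$ in the same way from $\tilde h$. Thus $V(t)$ is the time at which the free decay curve through $Z(t)$ meets the threshold. The output is $\mathbf 1\{V(t)>t\}$, so it suffices to compare $V$ with $\tilde V$. Both are constant between pulses.

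A pulse of height $v$ at time $t$ moves $V$ from $V_-$ to $V_+=h^{-1}(h(V_-)+ve^t)$. To make the same move, $\tilde V$ needs a pulse of height

$$\phi(v)=e^{-t}\,[\tilde h(V_+)-\tilde h(V_-)].$$

Here $\phi(0)=0$ and $|\phi'-1|\le\chi$, whatever $t$ and $V_-$ may be. Let $q$ be the density of $J$. The squared Hellinger distance between the two laws of $V_+$ is then

$$\int_0^\infty\Big(\sqrt{q(\phi(v))\,\phi'(v)}-\sqrt{q(v)}\Big)^2dv\le C\chi^{\alpha_*}. \tag{10}$$

To verify (10), note that the range $v\le1+4\chi$ contributes at most $2\,\mathbb P(J\le1+C\chi)\le C\chi^\alpha$. For $v>1+4\chi$ we have $|\phi(v)-v|\le\chi v\le(v-1)/2$. The mean value theorem then bounds the integrand by $C\chi^2v^4(v-1)^{\alpha-3}e^{-v/2}$. Its integral over this range is $O(\chi^\alpha)$ if $\alpha<2$, and $O(\chi^2)$ if $\alpha>2$.

Now couple the two systems. Give them the same arrival times throughout, and the same heights up to time $t_0-B$. Their outputs agree until then. At that time $V=\tilde V$ unless $Z>e^B\theta(t_0)$, which has probability at most $Ce^{-B}$.

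Suppose $i$ pulses arrive in $(t_0-B,t_0+2B]$. Applying (10) at each one shows that the Hellinger affinity of the two paths is at least $(1-C\chi^{\alpha_*})^i$. Since $\mathbb Ei=3\lambda B$, the paths can be coupled to agree on this interval, except with probability $C(B\chi^{\alpha_*})^{1/2}$.

Except with probability $e^{-\lambda B/2}$, a pulse arrives during the last $B/2$ of the interval. For large $B$ this forces $V(t_0+2B)>t_0+B$, where $h=\tilde h$. The two values of $Z$ then coincide, and identical later pulses give identical outputs. Altogether,

$$D_j\le C\,(Tm^{-1-\alpha_*\beta})^{1/2}+Ce^{-cB}.$$

This is at most $1/2$ for large $C_1$ and $T$, and (9) completes the proof. ∎

The system still displays a resonance in the noise amplitude. Fix $T$, $\lambda$ and $\Delta$, with $\delta=0$. As $A\to0$ the trigger falls silent. As $A\to\infty$ we have $\theta\to\lambda\mu$, and since $Z$ has no atoms, the readings again cease to depend on the signal. The class $\mathcal S$ contains a rising ramp and its mirror image, whose correlations with any response are opposite. The best worst-case correlation therefore tends to zero in both limits. At any given intermediate $A$, Theorem 1 makes it close to one for large $T$ and small $\Delta$.

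To summarize, one trigger driven by unknown shot noise can transmit a sub-threshold nonstationary signal at the rate of noise-free sampling. For equal pulses this is optimal among all noises, whether the cost is counted in firings or in readings. The gain does not come from the spectrum. With $J=1$ and $A=\sigma\sqrt{2/\lambda}$, the noise has covariance $\sigma^2e^{-|t|}$, and its finite-dimensional laws become Gaussian as $\lambda\to\infty$. Yet the fast rate holds at every finite $\lambda$.

The result concerns rates, and we have not tracked how the constants depend on $\lambda$ and $A$. It requires positive exponential pulses with a known time constant and a sharp lower edge to their heights. Theorem 2(b) shows that some departure from low-pass Gaussian noise is unavoidable, and Theorem 2(c) shows that the gain is lost when the edge is too soft. Whether it persists with inhibitory pulses, other pulse shapes or a reset after firing remains open.
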